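\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true, allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cS}{\mathcal{S}}

\title[Pigeonhole equal subset sums]{Pigeonhole equal subset sums\\ below the exponent $1/3$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{68Q25; 68W20, 11B75, 11Y16}

\begin{document}

\begin{abstract}
If $n$ positive integers add up to less than $2^n-1$, then two different subsets of them have the same sum. We give a randomized algorithm which finds two such subsets in time $O(2^{0.3333n})$. The best previous bound was $2^{n/3}$ up to polynomial factors, and it was open whether this exponent can be lowered. The proof combines a faster sampling method for inputs with many equal sums and a Fourier-analytic method for inputs whose subset sums almost tile a cyclic group. When the total is below the pigeonhole bound by an inverse polynomial proportion, we obtain the exponent $2/7$.
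\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Let $n$ be a positive integer and let $[n]=\{1,\dots,n\}$. For elements $a_1,\dots,a_n$ of an abelian group and $A\subset[n]$ we write $a(A)=\sum_{i\in A}a_i$. A \textit{collision} is a pair of different subsets $A,B\subset[n]$ with $a(A)=a(B)$. By Dirichlet's pigeonhole principle, a collision exists whenever
\begin{equation}\label{integer}
a_1,\dots,a_n\text{ are positive integers and }a_1+\dots+a_n<2^n-1,
\end{equation}
and also whenever
\begin{equation}\label{modular}
a_1,\dots,a_n\in\Z/M\Z\quad\text{and}\quad M<2^n.
\end{equation}
The principle gives no way of locating the collision, and one would like to know how quickly this can be done. Below, $O^*(\cdot)$ hides factors polynomial in the length of the input. All algorithms are classical and randomized, and succeed with probability at least $2/3$ on every input.

The search problem \eqref{integer}, known as \textit{Pigeonhole Equal Subset Sum}, was introduced by Papadimitriou \cite{P}. The meet-in-the-middle method of Horowitz and Sahni \cite{HS}, combined with bisection, solves it in time $O^*(2^{n/2})$. Allcock, Hamoudi, Joux, Klingelh\"ofer and Santha \cite{AHJKS} obtained the same bound for \eqref{modular}. For \eqref{integer}, Jin and Wu \cite{JW} lowered the running time to $O^*(2^{0.4n})$, and Jin, Williams and Zhang \cite{JWZ} lowered it to $O^*(2^{n/3})$. Whether a classical algorithm can reduce the exponent $1/3$ by a fixed amount is stated as an open question in the recent paper \cite[\S7]{SE}. We show that it can.

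\begin{thm}\label{main}
Under the assumption \eqref{integer}, a collision can be found in time $O(2^{0.3333n})$.
\end{thm}

The gain in the exponent is small, and we have not tried to optimize it. To describe where it comes from, let $\cS_k=\{a(A):A\subset[k]\}$ and define the \textit{deficiency} of the input by
\[
d:=2^n-|\cS_n|.
\]
Thus a collision exists if and only if $d\ge1$. For integer inputs with $d\ge D\ge2^{n/2}$, the sampling algorithm of \cite{JW} finds a collision in time $O^*(2^{2n/3}D^{-1/3})$. Our first step saves a factor of $(D/2^{n/2})^{2/21}$ in this bound.

\begin{thm}\label{many}
Let $a_1,\dots,a_n$ belong to $\Z$ or to $\Z/M\Z$, and suppose that we are given $D$ with $d\ge D\ge2^{n/2}$. Then a collision can be found in time $O^*(2^{5n/7}D^{-3/7})$.
\end{thm}

In particular, if the sum in \eqref{integer} is at most $(1-n^{-C})2^n$ for a constant $C$, then the running time is $O^*(2^{2n/7})$.

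Theorem \ref{many} gains nothing when $d$ is close to $2^{n/2}$. In the setting \eqref{modular}, the subset sums then cover all but an exponentially small proportion of $\Z/M\Z$ exactly once. We use the Fourier transform of the error in this tiling to prove

\begin{thm}\label{mod}
Under the assumption \eqref{modular}, a collision can be found in time $O^*(2^{0.4995n})$.
\end{thm}

Finally, we show that every improvement of the exponent $1/2$ for \eqref{modular} yields an improvement of the exponent $1/3$ for \eqref{integer}.

\begin{thm}\label{transfer}
Let $1/3\le\gamma\le1/2$. If the problem \eqref{modular} can be solved in time $O^*(2^{\gamma n})$, then the problem \eqref{integer} can be solved in time $O^*(2^{\beta n})$, where
\[
\beta=\frac{3\gamma}{7\gamma+1}.
\]
\end{thm}

\begin{rem}
For ordinary Subset Sum, where a target is part of the input, the exponent $1/2$ has recently been lowered \cite{LY,O}. Moreover, according to \cite[Table 1.1]{K}, a preprint of Liu claims the exponent $0.48238$ for counting the solutions. Exact counting solves \eqref{modular} by standard reductions and bisection. That result would therefore supersede Theorem \ref{mod}, and Theorem \ref{transfer} would turn it into the exponent $0.3307$ in Theorem \ref{main}. We have not checked Liu's preprint, and none of our proofs depends on the works mentioned in this remark.
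\end{rem}

The paper is organized as follows. In \S\ref{sampling} we give an algorithm for finding two subset sums with a prescribed difference and deduce Theorem \ref{many}. Theorem \ref{mod} is proved in \S\ref{fourier}. In \S\ref{reduction} we use the structure of integer inputs with small deficiency to prove Theorems \ref{transfer} and \ref{main}.

\subsection*{Conventions}
We work on a random access machine and assume that $n$ is large. A proposed solution can be checked in polynomial time. Hence, to prove a bound $O^*(T)$, it suffices to give a procedure with expected running time $O^*(T)$ and inverse polynomial probability of success: one stops it after $O^*(T)$ steps and repeats it polynomially many times. For the same reason, a parameter with polynomially many possible values may be assumed known. Real numbers are handled with polynomially many bits of precision, which changes the probabilities below by exponentially small amounts.

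\section{Many collisions via sampling}\label{sampling}

We begin with two elementary facts. Let $Q\ge1$ and $z\ne0$ be integers, and let $p$ be a uniformly random prime in $(Q,2Q]$. By Chebyshev's estimate for the number of such primes,
\begin{equation}\label{prime}
\Pr(p\mid z)\le\Lambda/Q,\qquad\text{where }\Lambda=O\big(\log(2Q)\log(2|z|)\big).
\end{equation}
In each application $\Lambda\ge1$ will denote one polynomial bound which is valid for all the relevant $Q$ and $z$.

Next, put $I_k=|\cS_{k-1}\cap(\cS_{k-1}+a_k)|$. Then $|\cS_k|=2|\cS_{k-1}|-I_k$, so that $d=\sum_{k=1}^n2^{n-k}I_k$. Therefore
\begin{equation}\label{overlap}
I_k\ge\frac{d}{n2^n}\,2^k\quad\text{for some }k\in[n].
\end{equation}

The following proposition exploits such an overlap. It samples subsets from a residue class by dynamic programming, as in \cite{AHJKS,JW}, and imposes a second congruence by merging lists, as in \cite{SS,W}. The merged samples are dependent, and the work lies in controlling this dependence for an arbitrary input.

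\begin{prop}\label{claw}
Let $a_1,\dots,a_k,w\in\Z$ and $0<\varepsilon\le1$ be given, and suppose that $|\cS_k\cap(\cS_k+w)|\ge\varepsilon2^k$. Then sets $A,B\subset[k]$ with $a(A)-a(B)=w$ can be found in time
\[
O^*\big((4^k/\varepsilon^3)^{1/7}+1/\varepsilon\big).
\]
\end{prop}

\begin{proof}
Let $m$ be the least positive even integer with $m\ge k$ and $2^{m/2}\ge1/\varepsilon$. Extend the input to $m$ numbers by appending $b,2b,4b,\dots$, where $b=1+|w|+\sum|a_i|$. The set $Y=\cS_m\cap(\cS_m+w)$ has at least $\varepsilon2^m$ elements. Two subsets whose sums differ by $w$ contain the same appended numbers, so it is enough to treat the extended input.

Put $H=2^{m/2}$, let $\lambda\ge1$ be the largest power of $2$ with $\lambda^7\le\varepsilon H$, and let $T=H/\lambda^3$. Then
\begin{equation}\label{parameters}
|Y|\ge H\lambda^7=T\lambda^{10},\qquad \lambda^4\le T=O\big((4^k/\varepsilon^3)^{1/7}+1/\varepsilon\big).
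\end{equation}

\smallskip\noindent\textit{The procedure.}
Split $[m]$ into a left and a right half, each of which has $H$ subsets. Choose independent random primes $p\in(T,2T]$ and $q\in(\lambda^2,2\lambda^2]$, and then independent uniform residues $t$ modulo $p$ and $t'$ modulo $q$. For every initial segment of each half, tabulate the number of its subsets with each possible sum modulo $p$. This takes time $O^*(T)$. Afterwards we can draw, in polynomial time, a uniformly random subset of either half with a prescribed sum modulo $p$, provided that one exists.

A \textit{run with target} $(t,t')$ does the following. It marks each residue $r$ modulo $p$ independently with probability $\lambda^{-2}$. For each marked $r$ it makes $\lambda^2$ independent draws from the left half with sum congruent to $r$, and $\lambda^2$ independent draws from the right half with sum congruent to $t-r$. (It skips $r$ if one of these classes is empty.) By sorting, it then lists those of the $\lambda^4$ unions of a left and a right draw whose sum is congruent to $t'$ modulo $q$.

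We make independent runs with targets $(t,t')$ and $(t-w,t'-w)$, and search the two lists for sums which differ by $w$. On average a run marks at most $2T/\lambda^2$ residues. Since $t'$ is independent of the draws, each marked residue contributes on average at most $\lambda^4/q\le\lambda^2$ unions. Thus the expected time is $O^*(T)$.

\smallskip\noindent\textit{Good sums.}
For each $y\in Y$ fix decompositions
\[
y=u_1+u_2,\qquad y-w=u_3+u_4,
\]
where $u_1,u_3$ are subset sums of the left half and $u_2,u_4$ are subset sums of the right half. Let $\nu_j$ be the number of subsets of the appropriate half whose sum is congruent to $u_j$ modulo $p$ but not equal to $u_j$. By \eqref{prime}, $\E\nu_j\le\Lambda\lambda^3$. Call $y$ \textit{good} if $\nu_j\le16\Lambda\lambda^3$ for $j=1,\dots,4$. This property depends only on $p$ and fails with probability at most $1/4$. Hence, with probability at least $1/2$, at least half of the elements of $Y$ are good.

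If $y$ is good, then the class of each $u_j$ contains at most $17\Lambda\lambda^3$ different sums, and one draw from this class has sum $u_j$ with probability at least $1/(17\Lambda\lambda^3)$. So the probability $\phi_j$ that $u_j$ occurs among $\lambda^2$ draws is at least $\phi:=1/(34\Lambda\lambda)$.

Fix $p$ and $q$. For a good $y$, let $\mathcal E_y$ be the event that
\begin{itemize}
\item $y\equiv t\pmod p$ and $y\equiv t'\pmod q$;
\item the first run marks the residue of $u_1$ and draws for it subsets with sums $u_1$ and $u_2$;
\item the second run marks the residue of $u_3$ and draws for it subsets with sums $u_3$ and $u_4$.
\end{itemize}
The procedure succeeds on this event, and $\Pr(\mathcal E_y)=(pq)^{-1}\lambda^{-4}\phi_1\phi_2\phi_3\phi_4$. Let $X=\sum_{y\text{ good}}1_{\mathcal E_y}/\Pr(\mathcal E_y)$. The mean of $X$ is the number of good elements, and its second moment is
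\[
V(p,q)=\sum_{y,\tilde y\text{ good}}\frac{\Pr(\mathcal E_y\cap\mathcal E_{\tilde y})}{\Pr(\mathcal E_y)\Pr(\mathcal E_{\tilde y})}.
\]

\smallskip\noindent\textit{The second moment.}
We claim that
\begin{equation}\label{second}
\E_{p,q}V(p,q)=O(\Lambda^4|Y|^2).
\end{equation}
Each diagonal term is at most $4T\lambda^6\phi^{-4}$, which is $O(\Lambda^4|Y|)$ by \eqref{parameters}.

Let $y\ne\tilde y$, and denote the parts of $\tilde y$ by $\tilde u_j$. The corresponding term vanishes unless both $p$ and $q$ divide $y-\tilde y$. In that case it is at most $pqFF'$, where
\[
F=\begin{cases}
1&\text{if }u_1\not\equiv\tilde u_1\pmod p,\\
\lambda^2&\text{if }u_1\equiv\tilde u_1\pmod p,\ u_1\ne\tilde u_1\text{ and }u_2\ne\tilde u_2,\\
\lambda^2/\phi&\text{if }u_1=\tilde u_1\text{ or }u_2=\tilde u_2,
\end{cases}
\]
and $F'$ is defined in the same way from $u_3,u_4$. Indeed, different residues are treated independently, and a shared mark contributes the factor $\lambda^2$. Within one class, the occurrences of two different sums are negatively correlated, because $(1-x-x')^{\ell}\le(1-x)^\ell(1-x')^\ell$. A shared sum contributes at most $1/\phi$, and at most one sum is shared in each run since $y\ne\tilde y$.

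We have $FF'\le F^2+F'^2$, so by symmetry it suffices to estimate the average of
\[
\sum_{\tilde y\ne y}pq\,1_{p\mid y-\tilde y}\,1_{q\mid y-\tilde y}\,F^2
\]
for a fixed $y$, the sum being taken as zero if $y$ is not good. By \eqref{prime}, each of the independent factors $p\,1_{p\mid y-\tilde y}$ and $q\,1_{q\mid y-\tilde y}$ has mean at most $2\Lambda$. We consider the three cases in the definition of $F$.
\begin{enumerate}
\item[(i)] The terms of the first kind contribute at most $4\Lambda^2|Y|$.
\item[(ii)] In a nonzero term of the second kind we have both $\tilde u_1\equiv u_1$ and $\tilde u_2\equiv u_2$ modulo $p$. For each $p$ for which $y$ is good, there are at most $(17\Lambda\lambda^3)^2$ such $\tilde y$. Averaging over $q$ alone, we get the contribution $O(\Lambda^3T\lambda^{10})$.
\item[(iii)] At most $2H$ elements $\tilde y$ satisfy $\tilde u_1=u_1$ or $\tilde u_2=u_2$. They contribute at most $8H\Lambda^2\lambda^4\phi^{-2}=O(\Lambda^4H\lambda^6)$.
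\end{enumerate}
By \eqref{parameters}, all three contributions are $O(\Lambda^4|Y|)$. This proves \eqref{second}.

By Markov's inequality, with probability at least $1/4$ the primes are such that half of $Y$ is good and $V(p,q)=O(\Lambda^4|Y|^2)$. For these primes the Cauchy--Schwarz inequality gives $\Pr(X>0)\ge(|Y|/2)^2/V(p,q)=\Omega(\Lambda^{-4})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{many}]
Take $k$ as in \eqref{overlap}. For integer inputs, apply Proposition \ref{claw} to $a_1,\dots,a_{k-1}$ with $w=a_k$ and $\varepsilon=D/(n2^n)$. The sets $A$ and $B\cup\{k\}$ form a collision.

In the modular case, represent the $a_i$ by integers in $[0,M)$. Each of the $I_k$ residues in the overlap gives two integer subset sums $y,y'$ of $a_1,\dots,a_{k-1}$ with $y-y'=a_k+jM$ and $|j|\le n$. Different residues give different $y$. So for some $j$ the proposition applies with $w=a_k+jM$ and $\varepsilon=D/(3n^22^n)$.

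In both cases the time is $O^*(2^{5n/7}D^{-3/7}+2^n/D)$, and the first term dominates because $D\ge2^{n/2}$.
\end{proof}

\section{Few collisions via Fourier analysis}\label{fourier}

Throughout this section we assume \eqref{modular}. We write $e(x)=e^{2\pi ix}$, and $\|x\|$ is the distance from $x$ to the nearest integer. For $g\in\Z/M\Z$ define
\[
h(g)=\#\{A\subset[n]:a(A)=g\}-1.
\]
The positive values of $h$ add up to $d$, and $h$ takes the value $-1$ at $M-|\cS_n|<d$ points. Hence $\sum_g|h(g)|\le2d$. The Fourier transform of $h$ is easy to evaluate:
\[
\widehat h(\xi):=\sum_gh(g)e(g\xi/M)=\Phi(\xi)-M1_{\xi=0},\qquad\Phi(\xi):=\prod_{i=1}^n\big(1+e(a_i\xi/M)\big).
\]
The same excess function is the starting point of the quantum algorithms in \cite{SE}.

The usual methods for sparse Fourier transforms \cite{GGIMS,HIKP} locate a positive value of $h$ from about $d$ values of $\widehat h$ along arithmetic progressions. For $d=2^{n/2}$ this is no better than meet-in-the-middle. We will see, however, that only an exponentially small proportion of these values matter, and that they can be found without looking at the others.

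Call $\xi\in\Z/M\Z$ \textit{heavy} if $|\Phi(\xi)|^2>2^{0.49n}$. In particular, $0$ is heavy. The next proof combines bit sampling \cite{IM} with an estimate for Riesz products of the kind used by Rudin \cite{R}.

\begin{prop}\label{heavy}
Suppose that $d\le2^{0.51n}$. Given $\eta,\sigma\in\Z/M\Z$ and a positive integer $P\le2^n$, one can compute a subset of $\{0,\dots,P-1\}$ which, with probability at least $1-2^{-n}$, contains every $j$ in this range for which $\eta+j\sigma$ is heavy. If $\sigma$ is fixed and $\eta$ is uniformly random, the expected running time is
\[
O^*\big(2^{0.14n}\sqrt P+2^{-0.0018n}P\big).
\]
\end{prop}

\begin{proof}
Put
\[
c_{k,i}(\xi)=(-1)^{k+1}\cos(2\pi ka_i\xi/M),\qquad R_k(\xi)=\prod_{i=1}^n\Big(1+\frac{c_{k,i}(\xi)}{20}\Big).
\]
We first show that
\begin{equation}\label{large}
\text{if $\xi$ is heavy, then }R_k(\xi)\ge2^{0.0018n}\text{ for some }k\in[n].
\end{equation}
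For $|z|=1$ and $0<r<1$ one has
\[
|1+rz|^2=(1-r)^2+r|1+z|^2\ge\tfrac14(1+r)^2|1+z|^2.
\]
Taking $r=0.9$ and expanding the logarithm, we get
\[
\ln|\Phi(\xi)|^2\le2n\ln\frac{20}{19}+\sum_{k=1}^\infty\frac{2\cdot0.9^k}{k}\sum_{i=1}^nc_{k,i}(\xi).
\]
The terms with $k>n$ contribute $o(n)$. If $\sum_ic_{k,i}(\xi)<n/20$ for all $k\in[n]$, then the right hand side is at most
\[
\Big(2\ln\frac{20}{19}+\frac{2\ln10}{20}+o(1)\Big)n<0.334n<0.49n\ln2.
\]
So a heavy $\xi$ satisfies $\sum_ic_{k,i}(\xi)\ge n/20$ for some $k\in[n]$. On $[-1,1]$ the concave function $\ln(1+c/20)$ lies above its chord. For this $k$ we conclude that
\[
\ln R_k(\xi)\ge(0.525\ln1.05+0.475\ln0.95)\,n>0.00125n>0.0018n\ln2,
\]
which is \eqref{large}.

Next we show that, for uniformly random $\xi$,
\begin{equation}\label{riesz}
\E_\xi R_k(\xi)\le k+1.
\end{equation}
Let $S\subset[n]$ contain each index independently with probability $1/20$. Then $R_k=\E_S\prod_{i\in S}(1+c_{k,i})$. Expanding into characters shows that dropping the sign $(-1)^{k+1}$ cannot decrease the mean of this product. Since $1+\cos\theta=|1+e^{i\theta}|^2/2$, it follows that
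\begin{equation}\label{pairs}
\E_\xi\prod_{i\in S}\big(1+c_{k,i}(\xi)\big)\le2^{-|S|}\,\#\{(A,B):A,B\subset S,\ ka(A)=ka(B)\}.
\end{equation}
A collision inside $S$ forces $d\ge2^{n-|S|}$. Thus, if $|S|<0.49n$, the subsets of $S$ have different sums. Multiplication by $k$ on a cyclic group is at most $k$-to-one, so the right hand side of \eqref{pairs} is then at most $k$. If $|S|\ge0.49n$, it is at most $2^{|S|}\le16^{|S|}8^{-0.49n}$. As $\E\,16^{|S|}=(7/4)^n<8^{0.49n}$, we obtain \eqref{riesz}.

We can now describe the algorithm, which treats each $k\in[n]$ in turn. Let $L=\lceil\sqrt P\rceil$ and write $j=j'+Lj''$ with $0\le j',j''<L$. Then
\[
c_{k,i}(\eta+j\sigma)=\cos\big(\alpha_i(j')+\alpha_i'(j'')\big),
\]
where
\[
\alpha_i(j')=\frac{2\pi ka_i(\eta+j'\sigma)}M,\qquad\alpha_i'(j'')=\frac{2\pi ka_iLj''\sigma}M+(k+1)\pi.
\]
In one \textit{trial} we declare each $i$ active with probability $2/11$, and choose uniform $\psi_i\in[0,2\pi)$ and $s_i,s_i'\in[-1,1]$, all independently. The key of $j'$ is the vector of signs of $\cos(\alpha_i(j')-\psi_i)-s_i$ over the active $i$. The key of $j''$ is the vector of signs of $\cos(\alpha_i'(j'')+\psi_i)-s_i'$ over the same $i$. By sorting, we report all $j<P$ for which the keys of $j'$ and $j''$ agree. A trial takes time $O^*(\sqrt P)$, plus polynomial time for each report.

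Fix $j$ and let $\xi=\eta+j\sigma$. Given $\psi_i$, the two signs with index $i$ are independent, with means $\cos(\alpha_i-\psi_i)$ and $\cos(\alpha_i'+\psi_i)$. Averaging over $\psi_i$, their product has mean $c_{k,i}(\xi)/2$. Hence $j$ is reported with probability
\[
\prod_{i=1}^n\Big(\frac9{11}+\frac2{11}\Big(\frac12+\frac{c_{k,i}(\xi)}4\Big)\Big)=\Big(\frac{10}{11}\Big)^nR_k(\xi).
\]
For each $k$ we make $\lceil2n\,(11/10)^n2^{-0.0018n}\rceil$ trials, and we output everything that was reported. By \eqref{large}, the probability of missing some heavy index is at most $Pe^{-2n}\le2^{-n}$. If $\eta$ is uniform, then so is each $\eta+j\sigma$, and by \eqref{riesz} a trial makes on average at most $(n+1)(10/11)^nP$ reports. Since $11/10<2^{0.14}$, the time bound follows.
\end{proof}

\begin{prop}\label{residue}
Suppose that $d\le2^{0.51n}$. Given a suitable power of two $P\le2^n$, one can compute in expected time
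\[
O^*\big(2^{0.499n}+2^{-0.0018n}d\big)
\]
a residue $g$ which satisfies $h(g)\ge1$ with probability $\Omega(n^{-5})$.
\end{prop}

\begin{proof}
The positive values of $h$ are less than $2^n$ and add up to $d$. So there is a power of two $F$ with $1\le F\le d$ for which the set $G=\{g:h(g)\ge F\}$ satisfies $F|G|\ge d/(2n)$. The suitable value of $P$ is the power of two with
\[
n^4d/F\le P<2n^4d/F.
\]
Choose a uniformly random unit $\sigma$ of $\Z/M\Z$ and a uniformly random $\theta\in\frac1{100P}\Z/\Z$. For $\eta\in\Z/M\Z$ consider
\begin{equation}\label{window}
W(\eta):=\frac1P\sum_{j=0}^{P-1}\widehat h(\eta+j\sigma)e(-j\theta)=\sum_gh(g)\,e(g\eta/M)\,K(\sigma g/M-\theta),
\end{equation}
where $K(x)=P^{-1}\sum_{j=0}^{P-1}e(jx)$. We have $|K(x)|\le\min\{1,1/(2P\|x\|)\}$ for all $x$, and $|K(x)|\ge0.9$ if $\|x\|\le1/(100P)$.

\smallskip\noindent\textit{Isolating one term.}
Put $\omega(x)=\min\{1,1/(P\|x\|)\}$. If $z\in\Z/M\Z$ has order $\ell>1$, then $\sigma z/M$ is uniformly distributed among the reduced fractions with denominator $\ell$. Euler's function satisfies $\ell/\varphi(\ell)\le1+\log_2\ell$, and hence
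\[
\E_\sigma\,\omega(\sigma z/M)\le\frac1{\varphi(\ell)}\sum_{u=1}^{\ell-1}\frac1{P\|u/\ell\|}=O(n^2/P).
\]
Call $g\in G$ \textit{isolated} if
\[
\sum_{g'\ne g}|h(g')|\,\omega\big(\sigma(g'-g)/M\big)\le F/100.
\]
This sum has mean $O(n^2d/P)=O(F/n^2)$. Therefore, with probability at least $1/2$, at least half of the elements of $G$ are isolated. For different isolated $g$, the points $\sigma g/M$ of $\R/\Z$ are more than $1/P$ apart, since otherwise the above sum would be at least $F$. It follows that with probability at least
\[
\frac12\cdot\frac{|G|}{200P}\ge\frac1{1600n^5}
\]
there is an isolated $g$ with $\|\sigma g/M-\theta\|\le1/(100P)$. In this event $|K(\sigma g'/M-\theta)|\le\omega(\sigma(g'-g)/M)$ for all $g'\ne g$, and \eqref{window} gives
\begin{equation}\label{oneterm}
|W(\eta)-C\,e(g\eta/M)|\le F/100\quad\text{for all }\eta,
\end{equation}
where $C=h(g)K(\sigma g/M-\theta)$ satisfies $|C|\ge0.9F$.

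\smallskip\noindent\textit{Approximating $W$.}
Choose $\eta_0$ uniformly at random. We approximate $W$ at the $n+2$ points $\eta_0$ and $\eta_0+2^l$, $0\le l\le n$. If $P\le2^{0.499n}$, we evaluate the first sum in \eqref{window} in full. Otherwise we keep only the indices $j$ supplied by Proposition \ref{heavy}. Since $P\le2n^4d$ and each of the points is uniformly distributed, the expected time is as stated.

Denote the computed value by $\widetilde W(\eta)$. The omitted indices do not depend on $\theta$. If $P>2^{0.499n}$ and none of them is heavy, then by orthogonality
\[
\E_\theta|W(\eta)-\widetilde W(\eta)|^2\le2^{0.49n}/P\le2^{-0.009n}.
\]
Thus, outside an event of exponentially small probability, $|W-\widetilde W|\le1/100$ at all $n+2$ points.

\smallskip\noindent\textit{Reading off $g$.}
With probability $\Omega(n^{-5})$, the last estimate and \eqref{oneterm} both hold. Then the argument of $\widetilde W(\eta_0+2^l)/\widetilde W(\eta_0)$ determines $2^lg/M$ modulo $1$ with error at most $1/50$. For $l=0$ this gives $g/M$ with error at most $1/50$. For each further $l$ it gives candidates for $g/M$ which are spaced $2^{-l}$ apart, and the candidate nearest to the previous estimate has error at most $2^{-l}/50$. At $l=n$ the error is less than $1/(2M)$, so $g$ is determined.
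\end{proof}

It remains to pass from a residue to the subsets which represent it. We use the representation technique of Howgrave-Graham and Joux \cite{HJ}, applied to a block of coordinates as in \cite{AKKN}. In our situation either of the two usual obstacles to this technique produces a collision.

\begin{prop}\label{invert}
There is a procedure which, given $g\in\Z/M\Z$, runs in expected time $O^*(2^{0.46n})$, and finds a collision with probability at least $2/3$ if $h(g)\ge1$.
\end{prop}

\begin{proof}
Represent $g$ and the $a_i$ by integers in $[0,M)$. Let $b=4\lfloor n/16\rfloor$ and $J=[b]$, and split $[n]\smallsetminus J$ into parts $J_1,J_2$ whose sizes differ by at most one. We check directly whether two subsets of $J$ have the same sum, and stop if they do.

A set $X$ which represents $g$ has integer sum $z=g+jM$ for some $0\le j\le n$. For each such $z$ we describe a procedure which, for any fixed $X$ with sum $z$, finds either $X$ or a collision with inverse polynomial probability. This suffices, because polynomially many repetitions then find a collision or two given representations of $g$.

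Choose a uniformly random $U\subset J$, replace $z$ by $z-a(U)$, and change the sign of $a_i$ for $i\in U$. This replaces every subset by its symmetric difference with $U$ and preserves collisions. With probability at least $1/(b+1)$, the new set $X$ has exactly $b/2$ elements in $J$. Assume that it does.

For $s=1,2$ let $\mathcal A_s$ be the family of subsets of $J\cup J_s$ with exactly $b/4$ elements in $J$. There are $R=\binom{b/2}{b/4}$ ways to write $X$ as a disjoint union $A_1\cup A_2$ with $A_s\in\mathcal A_s$, and the corresponding sums $a(A_1)$ are all different. Choose a random prime $p\in(R,2R]$. By \eqref{prime}, the mean number of ordered pairs of these sums which are congruent modulo $p$ is at most $2\Lambda R$. By the Markov and Cauchy--Schwarz inequalities, with probability at least $1/2$ the sums occupy at least $R/(4\Lambda)$ residues. A uniformly random residue $t$ is then one of them with probability at least $1/(8\Lambda)$.

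List all $A_1\in\mathcal A_1$ with $a(A_1)\equiv t$ and all $A_2\in\mathcal A_2$ with $a(A_2)\equiv z-t$ modulo $p$. To do so, sort the $O(2^{3n/8})$ subsets of $J_s$ by their sums modulo $p$, and run through the possible intersections with $J$. Since $\binom b{b/4}\le2^{0.812b}$, the expected size of each list is
\[
O^*\big(2^{(n-b)/2+0.812b-b/2}\big)=O^*(2^{0.453n}).
\]
Sort the lists by their integer sums and enumerate the pairs with $a(A_1)+a(A_2)=z$, stopping if their number exceeds $\binom b{b/4}^2\le2^{0.406n}$. If this happens, then two of the pairs have the same value of $(A_1\cap J,A_2\cap J)$, and their parts outside $J$ form a collision. Otherwise all pairs are enumerated. If $t$ is one of the residues above, $X$ is among the disjoint unions obtained from them.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mod}]
If $d\ge2^{0.5012n}$, we use Theorem \ref{many}, for which the exponent is $(5-3\cdot0.5012)/7<0.4995$. Otherwise we apply Proposition \ref{invert} to the residue produced by Proposition \ref{residue}. This finds a collision with inverse polynomial probability in expected time $O^*(2^{0.4994n})$.
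\end{proof}

\section{The integer problem via the modular one}\label{reduction}

We now assume \eqref{integer}, and order the input so that $a_1\le\dots\le a_n$. Put
\[
S_k=a_1+\dots+a_k,\qquad E_k=S_k-(2^k-1).
\]
After passing to the shortest initial segment which satisfies \eqref{integer}, we may assume that
\begin{equation}\label{minimal}
E_k\ge0\ \text{ for }k<n,\qquad E_n<0.
\end{equation}
Jin and Wu \cite{JW} observed that such an input is close to $1,2,4,\dots$ when $d$ is small, and this structure is also the basis of \cite{JWZ}. We need it in the following form.

\begin{prop}\label{structure}
Let $m<n$ satisfy $2^m\ge16nd$. For $m<k\le n$ put
\[
g_k=a_k-\sum_{m<i<k}a_i.
\]
Then
\begin{enumerate}
\item[(a)] $S_m<2g_k$ for all these $k$;
\item[(b)] $I_k\le|\cS_m\cap(\cS_m+g_k)|$ for all these $k$;
\item[(c)] $g_k<2^m$ for at least one of them.
\end{enumerate}
\end{prop}

\begin{proof}
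Exactly $d$ integers in $[0,2^n)$ are not subset sums. A subset sum smaller than $a_k$ involves only $a_1,\dots,a_{k-1}$, so $a_k-2^{k-1}\le d$. Summing, we get $E_k\le kd$. Also $2^n-d\le S_n+1$, that is, $E_n\ge-d$. Together with \eqref{minimal} this gives $|E_k|\le nd\le2^m/16$ for all $k$. Now
\begin{equation}\label{gap}
g_k=S_k-2S_{k-1}+S_m=2^m+E_k-2E_{k-1}+E_m.
\end{equation}
Thus $g_k\ge\frac34\,2^m$, while $S_m\le\frac{17}{16}\,2^m$. This proves (a).

For (b), suppose that $a(A)=a(B)+a_k$ with $A,B\subset[k-1]$. Then
\[
a([k-1]\smallsetminus A)+a(B)=S_{k-1}-a_k=S_m-g_k\le\tfrac5{16}\,2^m.
\]
Since $a_{m+1}=g_{m+1}\ge\frac34\,2^m$, the set $A$ contains every $i$ with $m<i<k$, and $B$ contains none of them. Therefore the translation by $-(S_{k-1}-S_m)$ maps $\cS_{k-1}\cap(\cS_{k-1}+a_k)$ into $\cS_m\cap(\cS_m+g_k)$.

Finally, by \eqref{gap} and \eqref{minimal},
\[
\sum_{k=m+1}^n2^{n-k}(g_k-2^m)=E_n-2^{n-m}E_m+(2^{n-m}-1)E_m=E_n-E_m<0,
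\]
which gives (c).
\end{proof}

\begin{proof}[Proof of Theorem \ref{transfer}]
Let $m=\min\{n,\lceil\log_2(16nd)\rceil\}$, so that $2^m\le32nd$. We may assume that $m$ is known, and that $d$ is known up to a factor of $2$. Observe that if $k>m$ and the sets $A,B\subset[m]$ satisfy $a(A)-a(B)=g_k$, then
\begin{equation}\label{lift}
A\cup\{m+1,\dots,k-1\}\quad\text{and}\quad B\cup\{k\}
\end{equation}
form a collision. Put $d_0=2^{3n/(7\gamma+1)}$. Then $2^{2n/3}\le d_0\le2^{0.9n}$, and
\[
d_0^{\,\gamma}=(8^n/d_0)^{1/7}=2^{\beta n}.
\]
There are two cases.
\begin{enumerate}
\item[(i)] Suppose that $d\le d_0$. Then $m<n$. By Proposition \ref{structure}(a) and (c) we can find $k$ with $0<g_k<2^m$. Apply the assumed algorithm to $a_1,\dots,a_m$ modulo $g_k$. In time $O^*(2^{\gamma m})=O^*(d_0^{\,\gamma})$ it finds different sets $A,B\subset[m]$ whose sums are congruent modulo $g_k$. By Proposition \ref{structure}(a), the difference of these sums is $0$ or $\pm g_k$. So either $A,B$ is a collision, or we obtain one from \eqref{lift}, after exchanging $A$ and $B$ if necessary.

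\item[(ii)] Suppose that $d>d_0$. Put $\varepsilon=d/(n2^n)$ and take $k$ as in \eqref{overlap}. If $k\le m$, apply Proposition \ref{claw} to $a_1,\dots,a_{k-1}$ with $w=a_k$. If $k>m$, then Proposition \ref{structure}(b) gives $|\cS_m\cap(\cS_m+g_k)|\ge\varepsilon2^m$, and we apply Proposition \ref{claw} to $a_1,\dots,a_m$ with $w=g_k$, followed by \eqref{lift}. Either way we find a collision in time
\[
O^*\big((4^m/\varepsilon^3)^{1/7}+1/\varepsilon\big)=O^*\big((8^n/d)^{1/7}+2^n/d\big).
\]
Since $d>d_0\ge2^{2n/3}$, the first term dominates and is at most $2^{\beta n}$.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Theorem \ref{mod} we may take $\gamma=0.4995$ in Theorem \ref{transfer}. This gives $\beta=1.4985/4.4965<0.33326$, and the polynomial factors are absorbed by rounding the exponent up to $0.3333$.
\end{proof}

\end{document}
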